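\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\bL}{{\boldsymbol L}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Enumeration of irreducible maps with tight boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouttier, Guitter and Miermont proved that the generating function of maps
of genus $g$ with $n$ tight boundaries is, up to a power of a basic series,
a quasi-polynomial in the squared boundary lengths. We show that this is the
case $d=0$ of a theorem on essentially $d$-irreducible maps. The theorem
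holds for every $d$, every genus and all boundary lengths at least $d$, with
no parity restriction, and the answer is a quasi-polynomial in $d$ as well.
We express it as a signed sum over trees, and explicitly in terms of
intersection numbers and of Bernoulli and Euler polynomials. For maps without
inner faces, this extends a theorem of Budd to odd $d$ and odd face degrees.
Finally we forbid short non-contractible cycles too. Quasi-polynomiality then
fails for short boundaries, but we prove that it holds beyond a threshold
independent of $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivations}

This paper counts maps with tight boundaries and without short cycles. In
doing so, it brings together two extensions of a theorem of Norbury.

Let $N_{g,n}(\ell_1,\ldots,\ell_n)$ count the maps of genus $g$ with no
vertex of degree one and with $n$ faces, of degrees $\ell_1,\ldots,\ell_n$.
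Norbury~\cite{Nor} showed that it is a quasi-polynomial in the $\ell_i^2$.
The first extension is due to Bouttier, Guitter and Miermont~\cite{BGM}, who
built on work of Norbury and Scott~\cite{NS}. They regard the $n$ faces as
tight boundaries and allow any number of weighted inner faces. Their main
theorem says that the resulting series is a power of a basic series $R$ times
a quasi-polynomial, whose coefficients are rational in the derivatives of $R$
and of a companion series $S$.

The second extension is due to Budd~\cite{Bud}, who imposes essential
$d$-irreducibility, a constraint on the contractible cycles of length at most
$d$. When $d$ and all the face degrees are even, he finds a polynomial in $d$
and the degrees. His proof adapts the substitution method of Bouttier and
Guitter~\cite{BG} for planar maps, whose enumeration by girth goes back to
Bernardi and Fusy~\cite{BF}. Explicit formulas are known in the planar
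bipartite case~\cite{BG2,BGMa}.

Here we prove a common generalization. For $2g-2+n>0$ and $\ell_i>d$, the
series of essentially $d$-irreducible maps with tight boundaries is
\[
 T^{(g,d)}_{\ell_1,\ldots,\ell_n}
 =R_d^{(\ell_1+\cdots+\ell_n)/2}\;
 \mathfrak T^{(g)}_n(d;\ell_1^2,\ldots,\ell_n^2),
\]
with a single quasi-polynomial $\mathfrak T^{(g)}_n$ serving for all
$d\ge0$. Derivatives with respect to the weight of the $d$-gons replace the
derivatives with respect to the vertex weight. Theorem~\ref{thm:main} gives
the full statement, which covers boundaries of length $d$ too. It rests on a
signed sum over trees (Theorem~\ref{thm:tree}). This sum also yields a closed
formula for $\mathfrak T^{(g)}_n$ in every genus and for all parities
(Theorem~\ref{thm:explicit}), whereas the closed formulas of~\cite{BGM} for
general $n$ are planar and allow at most two odd faces. To our knowledge,
the extension of Budd's theorem to odd $d$ and odd degrees
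(Corollary~\ref{cor:budd}) is new already in the absence of inner faces.

It is natural to ask what happens when \emph{all} short cycles are forbidden,
as for simple maps. In positive genus, short non-contractible cycles are
usually dealt with asymptotically, see~\cite{BeGa,CFGMN}. We show that exact
quasi-polynomiality survives for long enough boundaries
(Theorem~\ref{thm:girth}), and that some such restriction is necessary.

\subsection{Basic definitions}

\paragraph{Combinatorial notions.}
We follow the conventions of~\cite{BGM}. A map of type $(g,n)$ is drawn on
the closed orientable surface $\Sigma$ of genus $g$ and has $n$ labeled
faces, its \emph{boundaries}. The other faces are \emph{inner}. The length of
a boundary is its degree, and rooting it means marking one of its corners.
Boundaries of length $0$, which are marked vertices, only occur below when
$d=0$. A \emph{cycle} is a simple closed path that repeats no edge, and the
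\emph{girth} is the minimal length of a cycle.

\paragraph{Topological notions.}
Let $\Sigma^\circ$ be $\Sigma$ with a puncture in each boundary. A boundary
is \emph{tight} if its contour is a shortest closed path in its free homotopy
class on $\Sigma^\circ$, and \emph{strictly tight} if it is the only one.

Let $\hat M$ be the lift of a map $M$ to the universal cover of $\Sigma$. We
call $M$ \emph{essentially $d$-irreducible} if $\hat M$ has girth at least
$d$ and each of its cycles of length $d$ is the contour of a face. This does
not depend on which faces are boundaries, and it is vacuous for $d=0$. The
\emph{edge-width} of $M$ is the minimal length of a closed path that is not
contractible on $\Sigma$.

\paragraph{Generating functions.}
Each non-boundary vertex has weight $t$, each inner face of degree $i$ has
weight $t_i$, and we divide by the number of automorphisms. We write
$\bl=(\ell_1,\ldots,\ell_n)$ and $|\bl|=\sum_i\ell_i$. The series
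$F^{(g)}_{\bL}$ counts maps with rooted boundaries of lengths $\bL$, and
$T^{(g)}_{\bl}$ counts maps with unrooted tight boundaries of lengths $\bl$.
We abbreviate $F^{(0)}_L$ to $F_L$. Restricting to essentially
$d$-irreducible maps gives $F^{(g,d)}_{\bL}$ and $T^{(g,d)}_{\bl}$. For
$d\geq1$ we set $t=1$, which loses nothing by Euler's relation. For $d=0$ we
write $t_0=t$.

The basic series $R,S$ solve
\[
 R=t+\sum_{i\ge1}t_i[z^{-1}](z+S+R/z)^{i-1},\qquad
 S=\sum_{i\ge1}t_i[z^{0}](z+S+R/z)^{i-1}.
\]
We put
\[
 x(z)=S+\sqrt R\,(z+z^{-1}),\qquad a_{L,\ell}=[z^\ell]x(z)^L,\qquad
 \tau^{(g)}_{\bl}=R^{-|\bl|/2}T^{(g)}_{\bl},
\]
\[
 p_k=\frac{\partial_t^kR}{R},\qquad q_k=\frac{\partial_t^kS}{\sqrt R},\qquad
 \Delta=p_1^2-q_1^2,\qquad
 \kappa_j=\begin{cases}p_1&j\text{ even},\\ q_1&j\text{ odd}.\end{cases}
\]
We call $p_k,q_k$ the \emph{jets} of order $k$. The matrix $(a_{L,\ell})$ is
triangular with $a_{L,L}=R^{L/2}$, so we may define derivations $\nabla_\ell$
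by
\begin{equation}\label{eq:nabla}
 \nabla_0=\partial_t,\qquad
 L\,\partial_{t_L}=\sum_{\ell=1}^L\ell\,a_{L,\ell}\nabla_\ell\quad(L\ge1).
\end{equation}
In the notation of \cite{BGM}, $\nabla_\ell=R^{-\ell/2}D_\ell$. A
\emph{quasi-polynomial} will always be a function of integer variables that
is polynomial once their parities are fixed.

\paragraph{Results from \cite{BGM}.}
We use the following three facts.
\begin{enumerate}
\item[(A)] A \emph{trumpet} is a planar map with a rooted boundary of length
$L$ and a strictly tight boundary of length $\ell$, its mouthpiece, which is
a cycle. Their series is $R^{-\ell/2}a_{L,\ell}$. For $2g-2+n\ge0$, a map
with rooted boundaries is obtained in a unique way by gluing a trumpet into
each boundary of a map with rooted tight boundaries. Consequently
\[
 F^{(g)}_{\bL}=\sum_{\bl}\tau^{(g)}_{\bl}\prod_i\ell_i\,a_{L_i,\ell_i},
 \qquad
 F^{(0)}_{L,L'}=\sum_{\ell\ge1}\ell\,a_{L,\ell}\,a_{L',\ell}
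\]
\cite[Section 2]{BGM}. By \eqref{eq:nabla}, $\nabla_\ell F_L=a_{L,\ell}$ for
$\ell\ge1$.

\item[(B)] For positive lengths,
$\tau^{(0)}_{\ell_1,\ell_2,\ell_3}=\kappa_{|\bl|}$. For $k\ge0$,
$\nabla_kR=R\kappa_k$ and $\nabla_kS=\sqrt R\,\kappa_{k+1}$
\cite[Theorem A.1 and Appendix B]{BGM}.

\item[(C)] For $n\geq1$ and $2g-2+n>0$, the series
$\tau^{(g)}_{\bl}+\chi(\mathcal M_{g,n})t^{2-2g-n}\delta_{|\bl|,0}$ is a
symmetric quasi-polynomial of degree $3g-3+n$ in the $\ell_i^2$
\cite[Theorem 4.1]{BGM}. Here $\chi(\mathcal M_{g,n})$ is the orbifold Euler
characteristic of moduli space. The coefficients are polynomials over $\Q$ in
$\Delta^{-1}$ and the jets of order at most $3g-2+n$; the denominators are
exhibited in \cite[Appendices B and C]{BGM}.
\end{enumerate}

\subsection{Outline}
Section~\ref{sec:dec} shows that substitution and the trumpet decomposition
both preserve the lengths of homotopy classes, so that they can be combined.
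Section~\ref{sec:rec} derives a recursion in the number of boundaries and
solves it by a sum over trees. Section~\ref{sec:qp} contains the
quasi-polynomiality theorem, the explicit formula and the case without inner
faces. Section~\ref{sec:girth} treats non-contractible cycles, using two
lemmas proved in Appendix~\ref{app}. Section~\ref{sec:conc} discusses what
remains open.

\section{Substitution and the trumpet decomposition}\label{sec:dec}

In Sections~\ref{sec:dec} and~\ref{sec:rec} we fix $d\ge1$. The
\emph{spectrum} of a map consists of the lengths of its boundaries, the set
of its strictly tight boundaries, and the minimal length of a closed path in
each nontrivial free homotopy class of $\Sigma^\circ$. In type $(0,1)$ it is
just the boundary length. A family of maps of a given type is \emph{spectral}
if membership depends only on the spectrum, up to homeomorphism. Tightness and
conditions on the edge-width are spectral.

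\subsection{The substitution theorem}

For $(g,n)\ne(0,0)$ the universal cover of $\Sigma^\circ$ is a plane. Let
$\tilde M$ be the lift of $M$ to it; its bounded faces are the lifts of the
inner faces. We call $M$ \emph{locally $d$-irreducible} if $\tilde M$ has
girth at least $d$ and each of its $d$-cycles is the contour of a bounded
face. The next statement is due to \cite{BG} for disks, and \cite{Bud} treats
even degrees in higher genus. We need all parities, together with control of
the spectrum.

\begin{prop}\label{prop:subs}
There are series $X_1,\ldots,X_d\in\Q[[t_d,t_{d+1},\ldots]]$ without constant
term with the following property. Let $\sigma$ be the substitution
$t_j\mapsto X_j$, $j\le d$. If a spectral family of type
$(g,n)\ne(0,0),(0,2)$ has series $\Psi$, then its locally $d$-irreducible
members have series $\sigma\Psi$. In particular,
\begin{equation}\label{eq:cat}
 \sigma F_L=\Cat(L/2)+\delta_{L,d}\,t_d\qquad(1\le L\le d),
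\end{equation}
where the Catalan number $\Cat(L/2)$ is $0$ for odd $L$.
\end{prop}

\begin{proof}
For a finite nonempty set $D$ of bounded faces of $\tilde M$, let
$\partial D$ be the set of edges with exactly one side in $D$. It is a
nonempty edge-disjoint union of cycles, and
\begin{equation}\label{eq:submod}
 |\partial(D\cup D')|+|\partial(D\cap D')|\le|\partial D|+|\partial D'|.
\end{equation}

\emph{Erasing.} Let $j\geq1$ and suppose that $\tilde M$ has girth at least
$j$. Then $|\partial D|\ge j$, with equality exactly when $D$ is the inside
of a $j$-cycle. Call such a $D$ a $j$-disk. By \eqref{eq:submod}, the union
of two $j$-disks sharing a face is a $j$-disk. There are finitely many
$j$-disks up to deck transformations. Hence each lies in a maximal one, and
distinct maximal ones share no face. The deck group is torsion-free, so no
nontrivial element preserves a finite set of faces. The interiors of the
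maximal $j$-disks therefore project injectively to $\Sigma$. Erasing them
gives a locally $j$-irreducible map $M'$. Each inner $j$-gon of $M'$ comes
with a \emph{filling}: a planar map of girth $j$ bounded by a $j$-cycle.

\emph{Filling.} Conversely, fill the inner $j$-gons of a locally
$j$-irreducible map $M'$ arbitrarily, and call the result $M$. Suppose that
$D$ meets the set $P$ of faces filling a $j$-gon of $\tilde M'$. Then
$\partial(D\cap P)$ contains a cycle of the filling, so
$|\partial(D\cap P)|\ge j=|\partial P|$. By \eqref{eq:submod},
$|\partial(D\cup P)|\le|\partial D|$. Adding all such $P$ in turn, we enclose
$D$ in a set $\bar D$ of faces of $\tilde M'$ with
$|\partial\bar D|\le|\partial D|$. So $\tilde M$ has girth at least $j$, and
each $j$-disk lies in a single filled face. The two constructions are thus
mutually inverse.

\emph{The spectrum.} A simple path crossing the interior of a filling forms
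a cycle with each of the two contour arcs joining its ends. These arcs have
total length $j$, so the path is at least as long as each of them. (This is
the no-shortcut lemma of~\cite{BG}.) Hence homotopy classes have the same
minimal lengths in $M$ and $M'$. Next suppose that a shortest closed path
homotopic to a boundary enters a filling. Pushing it to either side of that
filling, and out of all the others, gives two shortest closed paths in $M'$.
One has an inner face on its left somewhere, and the other has an inner face
on its right. They cannot both be the contour of the boundary, which is
therefore not strictly tight in $M'$. It follows that $M$ and $M'$ have the
same spectrum.

\emph{Generating functions.} Let $G_j$ count rooted fillings. Within the
given family, let $\Psi_j$ count the maps for which $\tilde M$ has girth at
least $j$, and let $I_j$ count the locally $j$-irreducible ones. The
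bijection commutes with isomorphisms, so it respects the symmetry factors.
Thus
\[
 \Psi_1=\Psi,\qquad \Psi_j=I_j|_{t_j\to G_j},\qquad \Psi_{j+1}=I_j|_{t_j=0}.
\]
The series $G_j$ has no constant term and its coefficient of $t_j$ is $1$.
So the substitution $t_j\to G_j$ is invertible, and induction on $j$ defines
$\sigma$ independently of the family.

Finally, a locally $d$-irreducible disk with boundary length $L\le d$ is a
tree or the bare $d$-gon: if there are inner faces, take for $D$ the set of
all of them. This gives \eqref{eq:cat}.
\end{proof}

We write $R_d=\sigma R$ and $S_d=\sigma S$. For $d=0$, $\sigma$ is the
identity.

\subsection{Trumpets and irreducibility}

In type $(g,0)$ with $g\geq1$, and in type $(0,1)$ with boundary length
greater than $d$, local and essential irreducibility coincide. In general
they differ by a spectral condition.

\begin{lem}\label{lem:star}
Let $2g-2+n>0$. A map is essentially $d$-irreducible if and only if it is
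locally $d$-irreducible and satisfies:
\begin{itemize}
\item[$(*)$] the boundaries of length $d$ are strictly tight and, apart from
their classes and the inverses of these, every class that is nontrivial on
$\Sigma^\circ$ but trivial on $\Sigma$ has minimal length greater than $d$.
\end{itemize}
\end{lem}

\begin{proof}
Assume essential irreducibility. A closed path of length at most $d$ in
$\hat M$ either reduces to a point by erasing backtracks or contains a cycle.
In the second case it is the contour of a $d$-gon. The boundary classes and
their inverses are nontrivial and pairwise distinct, so $(*)$ follows. A
cycle of length at most $d$ in $\tilde M$ projects to a non-backtracking
closed path in $\hat M$. This is the contour of a $d$-gon, which is inner
because the path is trivial on $\Sigma^\circ$. Hence $M$ is locally
$d$-irreducible.

Conversely, take a cycle of length at most $d$ in $\hat M$. If its projection
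is nontrivial on $\Sigma^\circ$, it is the contour of a boundary of length
$d$, by $(*)$. Otherwise it lifts to a cycle of $\tilde M$ and is the contour
of an inner $d$-gon.
\end{proof}

For $L,\ell\ge d$, set
\[
 B_{L,\ell}=a_{L,\ell}\quad(\ell>d),\qquad B_{L,d}=R^{-d/2}\delta_{L,d}.
\]
This matrix is triangular and invertible. Let $s=s(\bl)$ be the number of
indices $i$ with $\ell_i=d$.

\begin{prop}\label{prop:trumpet}
For $2g-2+n>0$ and $L_1,\ldots,L_n\ge d$,
\[
 F^{(g,d)}_{\bL}=\sum_{\ell_1,\ldots,\ell_n\ge d}
 R_d^{\,sd-|\bl|/2}\,T^{(g,d)}_{\bl}\prod_i\ell_i\,\sigma B_{L_i,\ell_i}.
\]
The same holds if both sides are restricted to maps of edge-width greater
than a given $w$.
\end{prop}

\begin{proof}
Consider a trumpet with mouthpiece $c$ of length $\ell$. A closed path of
winding number $k$ splits into backtracks and cycles, and each cycle has
winding number $0$ or $\pm1$. So its length is at least $|k|\ell$, and strict
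tightness makes the inequality strict if the path leaves $c$.

Now take a path between two vertices of $c$ that leaves $c$, and let $q$ be
the non-backtracking path along $c$ homotopic to it. Close up both paths by
continuing along $c$ in the direction of $q$. The previous bound shows that
$q$ is strictly shorter. Consequently, if $M$ is obtained by gluing trumpets
into $M_0$, then every shortest closed path of $M$ in a nontrivial class lies
in $M_0$.

So $M$ and $M_0$ have the same edge-width. Moreover $M$ satisfies $(*)$ if
and only if $M_0$ does and $L_i=d$ whenever $\ell_i=d$. In that case the
$i$th trumpet is a bare cycle. Restrict the decomposition (A) to the maps
satisfying $(*)$. A trumpet then contributes $R^{-\ell/2}a_{L,\ell}$ if
$\ell>d$, and $\delta_{L,d}$ if $\ell=d$. The families on both sides are
spectral, so we may apply $\sigma$. Proposition~\ref{prop:subs} and
Lemma~\ref{lem:star} conclude the proof.
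\end{proof}

\section{Recursion relations and a sum over trees}\label{sec:rec}

\subsection{Adding a boundary}

The first lemma says that the operators $\nabla_\ell$ with $\ell>d$ are
tangent to the locus \eqref{eq:cat}.

\begin{lem}\label{lem:chain}
For $L\ge d$ and $f\in\Q[[t_1,t_2,\ldots]]$,
\[
 L\,\partial_{t_L}(\sigma f)=\sum_{\ell\ge d}\ell\,
 \sigma(B_{L,\ell}\nabla_\ell f).
\]
In particular, $\partial_{t_d}(\sigma f)=\sigma(R^{-d/2}\nabla_df)$.
\end{lem}

\begin{proof}
By the chain rule and \eqref{eq:nabla}, the difference of the two sides is a
linear combination of $\sigma\nabla_1f,\ldots,\sigma\nabla_df$ with
coefficients independent of $f$. It vanishes for $f=F_1,\ldots,F_d$, by
\eqref{eq:cat} and $\nabla_\ell F_j=a_{j,\ell}$. The matrix
$(\sigma a_{j,\ell})_{j,\ell\le d}$ is invertible, so the coefficients
vanish.
\end{proof}

On functions $f$ of a positive integer, define
\[
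 (J_kf)(\ell)=\frac\ell2\,\kappa_kf(\ell)+\sum_{0<m<\ell}m\,\kappa_{k+\ell+m}f(m),
 \qquad
 (K_kf)(\ell)=\sum_{m=1}^dm\,\kappa_{k+\ell+m}f(m).
\]
For a function $\phi$ of $n\ge0$ positive integers, define
\[
 \mathcal B[\phi]_{\bL}=\sigma\sum_{\ell_1,\ldots,\ell_n\ge d}
 \phi(\bl)\prod_i\ell_iB_{L_i,\ell_i},\qquad
 \phi^+(\bl,k)=\nabla_k\phi(\bl)+\sum_{i=1}^n\bigl((J_k-K_k)^{(i)}\phi\bigr)(\bl),
\]
where the superscript $(i)$ means acting on the $i$th variable.

\begin{prop}\label{prop:rec}
For $L\geq d$, we have
$L\,\partial_{t_L}\mathcal B[\phi]_{\bL}=\mathcal B[\phi^+]_{\bL,L}$.
\end{prop}

\begin{proof}
By (B),
\[
 \nabla_k\,x(z)^L=
 \frac{\kappa_{k+1}+\frac12\kappa_k(z+z^{-1})}{z-z^{-1}}\;z\partial_z\,x(z)^L .
\]
Expanding the fraction in powers of $z^{-1}$ gives, for $k\geq0$,
\begin{equation}\label{eq:da}
 \nabla_ka_{L,\ell}=\frac\ell2\,\kappa_ka_{L,\ell}
 +\sum_{m>\ell}m\,\kappa_{k+\ell+m}\,a_{L,m}.
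\end{equation}
It follows that
\[
 \sum_{\ell\ge d}\ell\,(\nabla_kB_{L,\ell})f(\ell)
 =\sum_{\ell\ge d}\ell\,B_{L,\ell}\,\bigl((J_k-K_k)f\bigr)(\ell).
\]
For $L>d$, this is an exchange of summations. For $L=d$, use
$\nabla_kR^{-d/2}=-\frac d2\kappa_kR^{-d/2}$ and
$((J_k-K_k)f)(d)=-\frac d2\kappa_kf(d)$. Now apply Lemma~\ref{lem:chain} and
the Leibniz rule.
\end{proof}

Without $\sigma$ and $K_k$, the same computation applied to (A) gives the
recursion of \cite[Section 3]{BGM}: for positive lengths and $2g-2+n>0$,
\begin{equation}\label{eq:rec0}
 \tau^{(g)}_{\bl,k}=\nabla_k\tau^{(g)}_{\bl}+\sum_iJ_k^{(i)}\tau^{(g)}_{\bl}.
\end{equation}
For $g\geq1$ it also gives $\tau^{(g)}_k=\nabla_kF^{(g)}$, where $F^{(g)}$
counts maps without boundary.

\subsection{Solving the recursion}

A \emph{stable graph} of type $(g,n)$ is a connected multigraph with $n$
labeled legs and a genus $g_v\ge0$ at each vertex $v$. The $g_v$ and the
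first Betti number sum to $g$, and $2g_v-2+n_v>0$, where $n_v$ counts the
half-edges and legs at $v$. Let $\mathcal T_{g,n}$ be the set of stable trees
with at most one vertex of positive genus. These have no nontrivial
automorphisms. Define
\begin{equation}\label{eq:theta}
 \theta^{(g)}_n(\bl)=\sum_{\Gamma\in\mathcal T_{g,n}}\;
 \sum_{m\in\{1,\ldots,d\}^{E(\Gamma)}}\;
 \prod_{e\in E(\Gamma)}(-m_e)\prod_{v}\tau^{(g_v)}_{\bl(v)},
\end{equation}
where $\bl(v)$ lists the $\ell_i$ and $m_e$ carried by the legs and edges at
$v$. We also set
\[
 E^{(g,d)}_n=\begin{cases}
 -\chi(\mathcal M_{g,n})\,t^{2-2g-n}&\text{if }d=0,\\[2pt]
 \dfrac12\,\partial_{t_d}^{\,n-1}\dfrac{t_d^3}{1+t_d}
   &\text{if $g=0$ and $d\ge2$ is even},\\[6pt]
 0&\text{otherwise}.\end{cases}
\]

\begin{thm}\label{thm:tree}
For $d,n\ge1$, $2g-2+n>0$ and $\ell_1,\ldots,\ell_n\ge d$,
\[
 T^{(g,d)}_{\bl}=R_d^{|\bl|/2-sd}\,\sigma\theta^{(g)}_n(\bl)
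 +\delta_{s,n}E^{(g,d)}_n .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:trumpet} and the invertibility of $B$, it suffices
to prove
\begin{equation}\label{eq:ind}
 F^{(g,d)}_{\bL}=\mathcal B[\theta^{(g)}_n]_{\bL}
 +d^nE^{(g,d)}_n\prod_i\delta_{L_i,d}.
\end{equation}

\emph{Induction step.} Marking a face gives
$F^{(g,d)}_{\bL,L}=L\partial_{t_L}F^{(g,d)}_{\bL}$. The last term of
\eqref{eq:ind} is compatible with this relation. By
Proposition~\ref{prop:rec}, it remains to show that
$(\theta^{(g)}_n)^+=\theta^{(g)}_{n+1}$.

Apply $\nabla_k$ to the term of a tree $\Gamma$, and use \eqref{eq:rec0} at
each vertex. We obtain the trees in which a new leg $k$ is attached to a
vertex of $\Gamma$, minus the action of $J_k$ on each leg and each half-edge.
The terms on the legs cancel against the $J_k^{(i)}$ in the definition of
$\phi^+$. On the two halves of an edge, we use
\[
 \sum_{m=1}^dm\,\bigl[(J_kf)(m)\,h(m)+f(m)\,(J_kh)(m)\bigr]
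 =\sum_{m,m'=1}^d(-m)(-m')\,f(m)\,\kappa_{k+m+m'}\,h(m').
\]
By (B), the right-hand side describes a new trivalent vertex of genus $0$,
inserted in that edge and carrying the leg $k$. Likewise $-K_k^{(i)}$ inserts
such a vertex in the $i$th leg. Every tree of $\mathcal T_{g,n+1}$ arises
exactly once from these three operations.

\emph{Initialization for $g\ge1$.} Proposition~\ref{prop:subs} gives
$F^{(g,d)}=\sigma F^{(g)}$. Since $\nabla_kF^{(g)}=\theta^{(g)}_1(k)$,
Lemma~\ref{lem:chain} gives \eqref{eq:ind} for $n=1$.

\emph{Initialization for $g=0$, $n=3$.} Suppose first that $L_1>d$. Then
$F^{(0,d)}_{L_1}=\sigma F_{L_1}$, so that
$F^{(0,d)}_{L_1,L_2}=\sigma\sum_{\ell\ge d}\ell\,a_{L_1,\ell}B_{L_2,\ell}$.
Treating $L_2>d$ and $L_2=d$ separately, \eqref{eq:da} gives
\[
 \nabla_k\sum_{\ell\ge d}\ell\,a_{L_1,\ell}B_{L_2,\ell}
 =\sum_{\ell,m\ge d}\ell m\,\kappa_{k+\ell+m}B_{L_1,\ell}B_{L_2,m}.
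\]
With Lemma~\ref{lem:chain}, this is \eqref{eq:ind}. By symmetry, only
$L_1=L_2=L_3=d$ remains. For this we quote \cite[Section 9.1]{BG}, where the
maps in question are called weakly irreducible:
\[
 F^{(0,d)}_d=\Cat(d/2)+2t_d-X_d+\mathbf 1_{d\text{ even}}\,
 \frac d2\,\frac{t_d^3}{1+t_d}.
\]
By \eqref{eq:nabla}, $\nabla_dt_d=R^{-d/2}$. Lemma~\ref{lem:chain} then gives
$\partial_{t_d}X_d=R_d^{-d}$ and
$\partial_{t_d}^2X_d=-d\,\sigma(R^{-3d/2}\kappa_d)$. Hence
$F^{(0,d)}_{d,d,d}=d^3\sigma(R^{-3d/2}\kappa_{3d})+d^3E^{(0,d)}_3$, which is
\eqref{eq:ind}.
\end{proof}

\section{Quasi-polynomiality in the lengths and in $d$}\label{sec:qp}

For $d\ge0$ and $k\ge1$, introduce the normalized derivatives
\[
 P_k=R_d^{kd/2}\,\frac{\partial_{t_d}^kR_d}{R_d},\qquad
 Q_k=R_d^{kd/2}\,\frac{\partial_{t_d}^kS_d}{\sqrt{R_d}} .
\]

\begin{thm}\label{thm:main}
Let $n\ge1$ and $2g-2+n>0$. There is a quasi-polynomial
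$\mathfrak T^{(g)}_n(d;\ell_1^2,\ldots,\ell_n^2)$ in $d$ and the $\ell_i^2$
such that, for all $d\ge0$ and all $\ell_1,\ldots,\ell_n\ge d$,
\[
 T^{(g,d)}_{\bl}=R_d^{|\bl|/2-sd}\;
 \mathfrak T^{(g)}_n(d;\ell_1^2,\ldots,\ell_n^2)+\delta_{s,n}E^{(g,d)}_n,
\]
where $s=\#\{i:\ell_i=d\}$. It is symmetric and of total degree $3g-3+n$ in
the $\ell_i^2$. Its coefficients are universal polynomials over $\Q$ in
$(P_1^2-Q_1^2)^{-1}$ and in $P_k,Q_k$ for $k\le3g-2+n$.
\end{thm}

At $d=0$ this is the main theorem of \cite{BGM}, quoted as (C). Our proof
takes that case as an input.

\subsection{Proof of the theorem}

We shall use the following consequence of Faulhaber's formulas, see
\cite[Lemma B.1]{BGM}. For $\eta=\pm1$ and $j\geq0$, the expression
$\sum_{0<m<\ell}\eta^mm^{2j+1}+\frac12\eta^\ell\ell^{2j+1}$ is a
quasi-polynomial in $\ell^2$ for $\ell\ge0$. Hence $J_k$ preserves
quasi-polynomials in $\ell^2$. The next lemma refines
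\cite[Proposition B.3]{BGM} by identifying the terms of top order.

\begin{lem}\label{lem:jets}
For $i\ge1$ and $k\ge0$, the pair $(\nabla_kp_i,\nabla_kq_i)$ equals
$(p_{i+1},q_{i+1})$ if $k$ is even and $(q_{i+1},p_{i+1})$ if $k$ is odd, up
to quasi-polynomials in $k^2$ whose coefficients are polynomials in the jets
of order at most $i$.
\end{lem}

\begin{proof}
Commute $\partial_t$ with \eqref{eq:nabla} and use \eqref{eq:da} for
$\nabla_0$. This gives
\[
 \nabla_k\partial_tf=\partial_t\nabla_kf+(J_0h)(k),\qquad h(m)=\nabla_mf,
\]
which also holds trivially for $k=0$. Note that
$\partial_tp_i=p_{i+1}-p_1p_i$ and $\partial_tq_i=q_{i+1}-\frac12p_1q_i$.
Starting from (B), induction on $i$ shows that
\[
 R^{-1}\nabla_k\partial_t^iR-\partial_t^i\kappa_k
 \quad\text{and}\quad
 R^{-1/2}\nabla_k\partial_t^iS-\partial_t^i\kappa_{k+1}
\]
are quasi-polynomials in $k^2$ with coefficients polynomial in the jets of
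order at most $i$. The lemma follows by the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert (C) in \eqref{eq:theta}. Each edge produces sums
$\sum_{m=1}^d(\pm1)^mm^{2j+1}$, which are quasi-polynomials in $d\geq0$ of
degree at most $2j+2$. For every tree,
\begin{equation}\label{eq:deg}
 \sum_v(3g_v-3+n_v)=3g-3+n-|E(\Gamma)|.
\end{equation}
So $\theta^{(g)}_n$ is a quasi-polynomial in $d$ and the $\ell_i^2$,
symmetric in the latter. Its coefficients are polynomials in $\Delta^{-1}$
and the jets of order at most $3g-2+n$. Its degree in the $\ell_i^2$ is
$3g-3+n$, attained only by the tree with one vertex. At $d=0$ only that tree
contributes, and we recover the quasi-polynomial of (C). In view of
Theorem~\ref{thm:tree}, it remains to express $\sigma p_k,\sigma q_k$ in
terms of the $P_j,Q_j$.

Lemma~\ref{lem:chain} and (B) give $P_k=\sigma\hat P_k$ and
$Q_k=\sigma\hat Q_k$, where $\hat P_1=\kappa_d$, $\hat Q_1=\kappa_{d+1}$ and
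\[
 \hat P_{k+1}=\nabla_d\hat P_k+\Bigl(1-\frac{kd}2\Bigr)\kappa_d\hat P_k,\qquad
 \hat Q_{k+1}=\nabla_d\hat Q_k+\frac{1-kd}2\,\kappa_d\hat Q_k .
\]
These relations also hold for $d=0$. Fix the parity of $d$. By
Lemma~\ref{lem:jets}, $(\hat P_k,\hat Q_k)$ equals $(p_k,q_k)$ if $kd$ is
even and $(q_k,p_k)$ if $kd$ is odd, up to polynomials in $d$ and the jets of
order less than $k$. This triangular change of variables has a polynomial
inverse over $\Q[d]$. Finally, $\sigma\Delta=(-1)^d(P_1^2-Q_1^2)$.
\end{proof}

\subsection{An explicit formula}

Fix $d\geq0$ and put $x_d(z)=S_d+\sqrt{R_d}\,(z+z^{-1})$. Let $\mathsf T_k$
be the Chebyshev polynomial of the first kind. Define $c_0=t$ and
\begin{equation}\label{eq:ck}
 c_k=\begin{cases}
 \displaystyle\delta_{k,d}\,t_dR_d^{-d/2}
 +\frac1\pi\int_{-2}^2\mathsf T_k\Bigl(\frac{y-S_d}{2\sqrt{R_d}}\Bigr)
 \sqrt{4-y^2}\,\mathrm dy&(1\le k\le d),\\[10pt]
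 \displaystyle k\,[z^k]\Bigl(\sum_{L>d}\frac{t_L}L\,x_d(z)^L-\frac{x_d(z)^2}2\Bigr)
 &(k>d).\end{cases}
\end{equation}
For $\epsilon=\pm1$, set
$\nu_{\epsilon,j}=\frac1{2^jj!}\sum_{k\ge0}\epsilon^kk^{2j}c_k$ and
\[
 V^\epsilon_{h,r}(m_1,\ldots,m_r)=\sum_{p=0}^{3h-3+r}
 \frac{(-\nu_{\epsilon,1})^{2-2h-r-p}}{p!}
 \int_{\overline{\mathcal M}_{h,r+p}}e^{\frac12\sum_{i\le r}m_i^2\psi_i}
 \prod_{i=r+1}^{r+p}\Bigl(\sum_{j\ge2}\nu_{\epsilon,j}\psi_i^j\Bigr),
\]
where the $\psi_i$ are the usual cotangent classes. This is a polynomial in
the $m_i^2$. With $\mathsf B_j$ and $\mathsf E_j$ the Bernoulli and Euler
polynomials, put
\[
 Z^{+}_j(d)=-\frac{\mathsf B_{j+1}(d+1)}{j+1},\qquad
 Z^{-}_j(d)=\frac{(-1)^{d+1}}2\,\mathsf E_j(d+1).
\]
These are the regularized values of $\sum_{m>d}(\pm1)^mm^j$. In particular,
\begin{equation}\label{eq:Z}
 Z^\eta_j(d)=Z^\eta_j(0)-\sum_{m=1}^d\eta^mm^j .
\end{equation}
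Call an edge of a stable graph \emph{planar} if removing it disconnects the
graph and leaves a component of total genus $0$. Set $d_e=d$ for planar edges
and $d_e=0$ for the others.

\begin{thm}\label{thm:explicit}
The series $R_d,S_d$ are the unique solution of $\nu_{+,0}=\nu_{-,0}=0$ that
equals $(t,0)$ at zero face weights. Moreover,
\[
 \mathfrak T^{(g)}_n(d;\ell_1^2,\ldots,\ell_n^2)
 =\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_{\epsilon\in\{\pm1\}^{V(\Gamma)}}\;
 \prod_{i=1}^n\epsilon_{v(i)}^{\ell_i}\;\cdot\;
 \mathcal Z\Bigl[\prod_vV^{\epsilon_v}_{g_v,n_v}(\bl(v))\Bigr].
\]
Here $\Gamma$ runs over the stable graphs of type $(g,n)$, and $v(i)$ carries
the $i$th leg. Both halves of an edge $e=vv'$ carry a variable $m_e$, and the
linear map $\mathcal Z$ replaces $\prod_em_e^{2j_e}$ by
$\prod_eZ^{\epsilon_v\epsilon_{v'}}_{2j_e+1}(d_e)$.
\end{thm}

At $d=0$ this specializes a known graph expansion of topological
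recursion~\cite{Eyn14,DOSS}. For zero face weights, such a decomposition into
two Kontsevich models goes back to Chekhov~\cite{Che}. The new point is that
irreducibility merely shifts the regularized sums on the planar edges.

\begin{proof}
We work coefficientwise, so we may assume that finitely many $t_i$ are
nonzero. Let $W(x)=t/x+\sum_{L\geq1}F_Lx^{-L-1}$, and write
\[
 \omega_{0,1}=W(x(z))\,x'(z)\,\mathrm dz=\sum_{k\ge0}\bar c_k\,z^{-k-1}\,\mathrm dz .
\]
By \cite[Section 3.1]{Eyn16}, $W(x(z))$ is a polynomial in $1/z$ and
$W(x(z))+W(x(1/z))=U'(x(z))$, where $U(x)=x^2/2-\sum_Lt_Lx^L/L$. Multiplying
by $zx'(z)$ gives $\bar c_k=-k[z^k]U(x(z))$ for $k\geq1$. Taking a residue at
infinity gives instead
\[
 \bar c_k=[x^{-1}]\,2\mathsf T_k\Bigl(\frac{x-S}{2\sqrt R}\Bigr)W(x).
\]
Use the first expression for $k>d$, and the second with \eqref{eq:cat} for
$1\leq k\le d$. The Catalan numbers are the moments of the semicircle law, so
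we get $\sigma\bar c_k=c_k$. Since $x'(\pm1)=0$, we have $\nu_{\pm,0}=0$.

For $d=0$ these are the equations defining $R$ and $S$. For $d\geq1$, expand
\eqref{eq:ck} to first order in $R_d-1$ and $S_d$, at zero face weights. We
find $c_1=-S_d$, $c_2=-R_d$ and $c_k=0$ for $k\ge3$. This is immediate for
$k>d$. For $k\le d$ it holds because the Catalan series satisfies
$W(z+1/z)=1/z$, so the variation of $W(x(z))x'(z)$ is
$\partial_z(\delta x(z)/z)$. The system is thus nondegenerate, which gives
uniqueness.

Now let $d=0$. By \cite[Theorem 2.5]{BGM} and \cite[Chapter 3]{Eyn16}, the
forms $\sum_\bl\tau^{(g)}_\bl\prod_i\ell_iz_i^{-\ell_i-1}\mathrm dz_i$ are
produced by topological recursion from $\omega_{0,1}$ and
$\omega_{0,2}=\mathrm dz\,\mathrm dz'/(z-z')^2$, with involution
$z\mapsto1/z$ and branch points $\pm1$.\footnote{The weights $t_1,t_2$ are
absent from \cite{Eyn16}. They are absorbed by an affine change of $x$.}

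We use the expansion of \cite{Eyn14,DOSS} in the following form. Suppose that
near each branch point $\epsilon$ there is a coordinate $\lambda$ in which
the involution is $\lambda\mapsto-\lambda$ and
\begin{equation}\label{eq:local}
 \omega_{0,1}(\lambda)-\omega_{0,1}(-\lambda)
 =2\sum_{j\ge1}\nu_{\epsilon,j}\frac{\lambda^{2j}}{(2j-1)!!}\,\mathrm d\lambda .
\end{equation}
Then the form of type $(g,n)$ is the sum of
$|\Aut\Gamma|^{-1}\prod_vV^{\epsilon_v}_{g_v,n_v}$ over stable graphs and
colorings of their vertices by branch points, with two replacement rules:
\begin{itemize}
\item a power $m^{2j}$ on the $i$th leg becomes
$\partial_\lambda^{2j}\bigl(\omega_{0,2}(z_i,\lambda)/\mathrm d\lambda\bigr)$
at $\lambda=0$;
\item a product $m^{2j}m'^{2j'}$ on the two halves of an edge becomes
$\partial_\lambda^{2j}\partial_{\lambda'}^{2j'}$ of the regular part of
$\omega_{0,2}/\mathrm d\lambda\,\mathrm d\lambda'$, at $\lambda=\lambda'=0$.
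\end{itemize}
The references take $x$ to be locally quadratic in $\lambda$. This is no
restriction, since the recursion involves only the involution,
$\omega_{0,1}$ and $\omega_{0,2}$. The sign convention is fixed by the case
$(0,3)$, where $-1/\nu_{\epsilon,1}=(p_1+\epsilon q_1)/2$ by
\cite[Appendix C.1]{BGM}.

Take $z=\epsilon e^\lambda$. The left-hand side of \eqref{eq:local} is
$2\sum_kc_k\epsilon^k\cosh(k\lambda)\,\mathrm d\lambda$, which gives our
$\nu_{\epsilon,j}$. Next,
$\omega_{0,2}(z_i,\lambda)=\sum_\ell\ell\epsilon^\ell e^{\ell\lambda}
z_i^{-\ell-1}\mathrm dz_i\,\mathrm d\lambda$, so a power $m^{2j}$ on the
$i$th leg contributes $\epsilon^{\ell_i}\ell_i^{2j}$ to $\tau^{(g)}_\bl$.
Finally,
$\omega_{0,2}/\mathrm d\lambda\,\mathrm d\lambda'
=\sum_{m\geq1}m(\epsilon\epsilon')^me^{m(\lambda'-\lambda)}$ has regular part
$\sum_jZ^{\epsilon\epsilon'}_{j+1}(0)(\lambda'-\lambda)^j/j!$. This proves
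the formula for $d=0$ and positive lengths. Both sides are quasi-polynomials,
so it holds for all lengths.

For $d\ge1$, insert the formula for $d=0$ at each vertex of \eqref{eq:theta}
and apply $\sigma$. We obtain a sum over stable graphs with a marked set of
edges, whose other edges contract to give a tree of $\mathcal T_{g,n}$. The
possible marked sets are exactly the sets of planar edges. A planar edge is
determined by the legs on its side of genus $0$, so automorphisms fix it and
the symmetry factors agree. Summing over the marked sets, \eqref{eq:Z} turns
$Z^\eta_j(0)$ into $Z^\eta_j(d)$ on every planar edge.
\end{proof}

\begin{rem}
Take $d=3$ and keep only $t_3$. The equations become $R_3=1+S_3^2$ and
$S_3=t_3+S_3^3$, as in \cite[Section 2.2]{BG}. We find
$T^{(0,3)}_{3,3,3}=R_3^{-4}\partial_{t_3}R_3=2t_3+14t_3^5+\cdots$. These two
terms count the tetrahedron and the octahedron with three labeled faces.
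\end{rem}

\subsection{Maps without inner faces}

Set all the face weights to zero. Then $X_j=0$ and $R_d=1$, tightness means
that there is no vertex of degree one, and $\tau^{(g)}_\bl=N_{g,n}(\bl)$
\cite[Remark 4.3]{BGM}. Theorem~\ref{thm:tree} and \eqref{eq:deg} give the
following.

\begin{cor}\label{cor:budd}
Let $d,n\ge1$, $2g-2+n>0$ and $\ell_1,\ldots,\ell_n\ge d$. Count, with
symmetry factors, the essentially $d$-irreducible maps of genus $g$ with no
vertex of degree one and exactly $n$ labeled faces, of degrees $\ell_i$.
Their number is
\[
 \sum_{\Gamma\in\mathcal T_{g,n}}\;\sum_{m\in\{1,\ldots,d\}^{E(\Gamma)}}\;
 \prod_e(-m_e)\prod_vN_{g_v,n_v}(\bl(v)),
\]
plus $(-1)^n(n-1)!/2$ if $g=0$, $n\ge4$, $d$ is even and all the $\ell_i$
equal $d$. The displayed sum is a quasi-polynomial of total degree $6g-6+2n$
in $d,\ell_1,\ldots,\ell_n$, and it is even in each $\ell_i$.
\end{cor}

For even $d$ and even degrees, this recovers the polynomiality and the
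exceptional term of \cite[Theorem 1]{Bud}. As an example, take $(g,n)=(0,4)$.
Put $\alpha=\lfloor d/2\rfloor(\lfloor d/2\rfloor+1)$ and
$\beta=\lceil d/2\rceil^2$. The sum equals
\[
 \tfrac14\textstyle\sum_i\ell_i^2-1-3\alpha
 \qquad\text{or}\qquad
 \tfrac14\sum_i\ell_i^2-\tfrac12-\alpha-2\beta,
\]
according to whether all the $\ell_i$ have the same parity or exactly two are
odd. For $d=3$, the degrees $(3,3,3,3)$ and $(3,3,4,4)$ both give $2$. The
maps counted are the labelings of the tetrahedron, and of the tetrahedron
with one edge subdivided.

\section{Forbidding short non-contractible cycles}\label{sec:girth}

Let $T^{(g,d,w)}_\bl$ be the restriction of $T^{(g,d)}_\bl$ to maps of
edge-width greater than $w$. Taking $w=d$, $t_d=0$ and $\ell_i>d$, we count
the maps of girth greater than $d$ in the ordinary sense. For instance,
$d=w=2$ gives simple maps.

\begin{thm}\label{thm:girth}
For all $g,w\ge1$ there is a constant $C=C(g,w)$ with the following property.
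For all $d,n\ge1$, the series $R_d^{-|\bl|/2}T^{(g,d,w)}_\bl$ agrees, on the
range $\ell_1,\ldots,\ell_n>\max(C,d)$, with a quasi-polynomial of total
degree at most $3g-3+n$ in the $\ell_i^2$.
\end{thm}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{lem:regions}. Let $\mathcal K$ be the
ring of series that can be written as polynomials in the jets and
$\Delta^{-1}$, with coefficients that are formal power series over $\Q$ in
\begin{equation}\label{eq:small}
 R-1,\qquad S,\qquad F_L-\Cat(L/2)\quad(1\le L\le C).
\end{equation}
Let $\Phi$ count the maps of genus $g$ without boundary and of edge-width
greater than $w$, with no irreducibility constraint.

\emph{Step 1: $\Phi-F^{(g)}\in\mathcal K$.} Call a cycle \emph{short} if it
is non-contractible and has length at most $w$. The indicator that a map has
no short cycle is $\sum_A(-1)^{|A|}$, where $A$ runs over its sets of short
cycles. Group the terms according to the embedded graph $H=\bigcup A$, and
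cut along $H$. In the language of Appendix~\ref{app}, the regions of $H$
become pieces, which can be chosen independently. Hence
\[
 \Phi=F^{(g)}+\sum_{H\neq\varnothing}r_H\prod_{\Omega}U_\Omega .
\]
Here $H$ runs over unions of short cycles up to homeomorphism, and $r_H\in\Q$
collects the signs and the symmetry factor. The product is over the regions
of $H$, and $U_\Omega$ counts the pieces with the topology and boundary
lengths of $\Omega$.

By Lemma~\ref{lem:regions}, only finitely many distinct series $U_\Omega$
occur. Each monomial in them comes from finitely many $H$, and has at most
$2g-2$ factors that are neither disks nor cylinders. By
Lemma~\ref{lem:pieces}, (A) and (C), every $U_\Omega$ lies in $\mathcal K$.
Those of disks and cylinders are polynomials in the quantities
\eqref{eq:small}, without constant term because a piece has an inner face.
The sum over $H$ therefore belongs to $\mathcal K$.

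\emph{Step 2: adding the boundaries.} Let $\mathcal Q$ be the $\Q$-span of
the functions $\ell\mapsto(\pm1)^\ell\ell^{2j}$, $j\geq0$, and
$\ell\mapsto\delta_{\ell,m}$, $m\le C$. For $f\in\mathcal K$, the function
$k\mapsto\nabla_kf$ lies in $\mathcal K\otimes\mathcal Q$. This follows from
(B), from Lemma~\ref{lem:jets}, and from the fact that $\nabla_kF_L=a_{L,k}$
vanishes for $k>L$. For $f\in\mathcal Q$, the function
$(\ell,k)\mapsto((J_k-K_k)f)(\ell)$ lies in
$\mathcal K\otimes\mathcal Q^{\otimes2}$. Indeed, we have seen that $J_k$
preserves quasi-polynomials in $\ell^2$. Moreover $(K_kf)(\ell)$, and
$(J_k\delta_{\cdot,m})(\ell)$ for $\ell>m$, depend only on the parity of
$k+\ell$.

Put $\phi_1(k)=\nabla_k\Phi=\tau^{(g)}_k+\nabla_k(\Phi-F^{(g)})$ and
$\phi_{n+1}=\phi_n^+$. By induction,
$\phi_n\in\mathcal K\otimes\mathcal Q^{\otimes n}$. By
Proposition~\ref{prop:subs}, $\sigma\Phi$ counts the essentially
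$d$-irreducible maps without boundary and of edge-width greater than $w$.
Differentiate it $n$ times with Proposition~\ref{prop:rec}, and compare with
Proposition~\ref{prop:trumpet}. This gives
\[
 T^{(g,d,w)}_\bl=R_d^{|\bl|/2-sd}\,\sigma\phi_n(\bl).
\]
When all $\ell_i>\max(C,d)$, we have $s=0$ and the Kronecker symbols vanish,
leaving a quasi-polynomial in the $\ell_i^2$.

\emph{Step 3: the degree.} Keep finitely many face weights. By
Theorem~\ref{thm:explicit} and the implicit function theorem, $R_d$ and $S_d$
are analytic at the origin. By Theorem~\ref{thm:main}, all the
$T^{(g,d)}_\bl$ then converge in a common polydisk. So do the
$T^{(g,d,w)}_\bl$, which they dominate coefficientwise. So do the
coefficients of our quasi-polynomial, which are finite linear combinations of
its values. For small positive weights and large $\ell_i$, these values lie
between $0$ and $\mathfrak T^{(g)}_n$. The coefficients of degree greater
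than $3g-3+n$ thus vanish on an open set, hence identically.
\end{proof}

\begin{rem}\label{rem:torus}
The range $\ell_i>d$ is too large for this theorem, even when $w=d$. Take
$g=n=1$, no inner faces and an even length $\ell>2w$. The maps are theta
graphs with three branch lengths (weight $1/6$ per ordered triple) and
figure-eights with two (weight $1/4$ per ordered pair), of total length
$\ell/2$. They number $(\ell^2-4)/48$. Those with a marked cycle of length
$m\leq w$ number $(m-1)/2+1/2=m/2$. For $\ell>4w$ no map has two short
cycles, so the count for edge-width greater than $w$ is
\[
 \frac{\ell^2-4}{48}-\frac{w(w+1)}4 .
\]
For $\ell=4w$, exactly one map has two short cycles, namely the figure-eight
with two loops of length $w$. The true count then exceeds this expression by
$1/4$. Hence any admissible threshold satisfies $C(1,w)\ge4w$.
\end{rem}

\section{Conclusion and discussion}\label{sec:conc}

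For contractible cycles, Theorems~\ref{thm:main} and~\ref{thm:explicit} cover
every $d$, every stable topology and all the boundary lengths that can occur.
For non-contractible cycles, Theorem~\ref{thm:girth} is less precise. The
constant $C(g,w)$ that we obtain grows faster than exponentially in $w$, and
we have not determined the optimal one. Remark~\ref{rem:torus} suggests the
value $4gw$, which is the perimeter obtained by cutting the surface open
along $2g$ cycles of length $w$. We do not prove this.

Our proofs are also not bijective, so they do not answer the question on
bijections raised in the conclusion of \cite{BGM}. The signs in
\eqref{eq:theta} suggest an inclusion--exclusion over families of
non-crossing short cycles. A direct proof along these lines would be of
interest.

\appendix
\section{Regions and pieces}\label{app}

Let $H$ be a graph without isolated vertices embedded in $\Sigma$. Its
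\emph{regions} are the components of $\Sigma\setminus H$, and the
\emph{perimeter} of a region is the number of edge sides incident to it.

\begin{lem}\label{lem:regions}
Let $g,w\geq1$, and let $H$ be a nonempty union of non-contractible cycles of
length at most $w$. At most $2g-2$ regions of $H$ have negative Euler
characteristic. Every region has perimeter at most
\[
 C=2w\,(2w)!\,r^{2w},\qquad\text{where } r=(4g+2)w^2+1 .
\]
\end{lem}

\begin{proof}
Consider the union of a regular neighborhood of $H$ with the regions that are
disks. Each of its components contains a non-contractible cycle, so has Euler
characteristic $\chi\le0$. The other regions thus have total Euler
characteristic at least $2-2g$. This proves the first claim.

Suppose that a region $\Omega$ has perimeter greater than $C$, so that more
than $C/2$ edges are incident to it. Among these, choose greedily edges $e_i$
and cycles $\gamma_i\ni e_i$ of the union, with $e_i\notin\gamma_j$ for
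$j<i$. We get more than $(2w)!\,r^{2w}$ distinct cycles. View each as a set
of at most $2w$ vertices and edges. By the sunflower lemma of Erd\H os and
Rado~\cite{ER}, some $r+1$ of them have the same pairwise intersection $Y$.
Discard the first of these. For each of the other $r$, we have $e_i\notin Y$.

Suppose that $Y$ has at least two vertices. Each $e_i$ lies on a subpath of
$\gamma_i$ that joins two distinct vertices of $Y$ and otherwise avoids $Y$.
These subpaths are internally disjoint, and at least $4g+3$ of them have the
same ends. Joining the midpoints of their edges $e_i$ to a point of $\Omega$
embeds $K_{3,4g+3}$ in $\Sigma$. This contradicts Euler's relation.

Otherwise, the $r$ cycles are disjoint or meet at a single common vertex. All
of them are incident to one region $\Omega'\supset\Omega$ of their union. If
they are disjoint, every region has $\chi\le0$. Then
$\chi(\Omega')\ge2-2g$, so $\Omega'$ has at most $2g$ boundary circles. If
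they meet, view them as $r$ loops at one vertex, and let $\deg$ count the
loop sides of a region. The quantities $\chi-\deg/2$ are nonpositive, since
no loop is contractible, and they sum to $1-2g$. Hence $\deg\Omega'\le4g$.
In both cases $r\le4g$, a contradiction.
\end{proof}

A \emph{piece} is a map with at least one inner face and with $b\geq1$ rooted
boundaries whose contours are vertex-disjoint cycles. Its perimeter is the
total length of its boundaries. Cutting a map along a subgraph $H$ turns each
region into a piece, and any choice of pieces of the right types can be glued
back. Pieces are essentially the fully simple maps of Borot and
Garcia-Failde~\cite{BGF}. We only need the following weak form of their
relation to ordinary maps.

\begin{lem}\label{lem:pieces}
At $t=1$, the series $U^{(h)}_{\bL}$ of pieces of genus $h$ with boundary
lengths $\bL$ is a polynomial over $\Q$ in the series $F^{(h')}_{\bL'}$ with
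$|\bL'|\le|\bL|$. For disks and cylinders, only disks and cylinders occur.
\end{lem}

\begin{proof}
Cut a map counted by $F^{(h)}_{\bL}$ along the union $H$ of its $b$ boundary
contours. There are finitely many possible $H$, so $F^{(h)}_{\bL}$ is a
polynomial in series of pieces. Each edge of $H$ has a side on a boundary, so
the pieces have total perimeter at most $|\bL|$.

If one piece has perimeter $|\bL|$, then it is the only piece and $H$ has
$|\bL|$ edges. Its Euler characteristic is $2-2h-b+|\bL|-|V(H)|$. This
exceeds $2-2h-b$ unless the contours are disjoint cycles, and that case
contributes exactly $U^{(h)}_{\bL}$. Thus $F^{(h)}_{\bL}-U^{(h)}_{\bL}$ only
involves pieces of smaller perimeter, or of equal perimeter and larger Euler
characteristic. We conclude by induction. If $h=0$ and $b\le2$, then $H$ has
at most two components, so all its regions are disks or cylinders.
\end{proof}

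\end{document}
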